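\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\VL}{V_{\mathcal L}}
\newcommand{\ii}{\mathrm i}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Pol}{Pol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
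\newtheorem{definition}[theorem]{Definition}

\title{\bf Continuous Maximum Entropy Distributions in Polynomial Time, and a Threshold for Real Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leake and Vishnoi showed how to compute the maximum entropy distribution with a prescribed mean $A$ on the rank-$k$ Hermitian projections, and later on adjoint orbits of compact Lie groups. Their running time is polynomial in $1/\eta$, where $\eta$ is the distance from $A$ to the boundary of the convex hull, so it can be exponential in the input length. We remove this dependence. A deterministic algorithm finds the optimal parameter itself to within $\epsilon$, in time polynomial in the input length and $\log(1/\epsilon)$. We prove the same for real symmetric projections, where the Harish-Chandra formula is not available. For real orbits this is as far as one can go: the problem is $\#\mathrm P$-hard for symmetric matrices with three distinct eigenvalues, even when $\eta\ge1/\poly(n)$. Applications include polynomial-time algorithms for 1) the barycentric quantum entropy of every full-rank density matrix, 2) the normalizing constant and maximum likelihood estimate of the matrix Bingham distribution on a real Grassmannian, and 3) sampling from that distribution.
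\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Maximum entropy on a continuous domain.}
Fix a probability measure $\mu$ on a compact set $\Omega\subset\R^d$, and a point $A$ inside the convex hull of $\Omega$. Among the distributions on $\Omega$ with mean $A$, the maximum entropy distribution is the one closest to $\mu$ in KL divergence. Its density is proportional to $e^{-\langle Y^\star,X\rangle}$, where $Y^\star$ minimizes
\[
F_A(Y)=\langle Y,A\rangle+\log\int_\Omega e^{-\langle Y,X\rangle}d\mu(X).
\]
This paper asks: \emph{For which $\Omega$ can $Y^\star$ be computed in time polynomial in the length of the input?} The central examples are the projections
\[
\cP_k(\F)=\{X\in\F^{n\times n}: X=X^*=X^2,\ \Tr X=k\},\qquad \F\in\{\R,\C\},
\]
with their invariant measures. The set $\cP_1(\C)$ consists of the pure quantum states \cite{BP76,Sla91}. On $\cP_k(\R)$ one obtains the matrix Bingham distributions of statistics \cite{Chi03}. More generally, we consider adjoint orbits of compact Lie groups, and the \emph{real orbits} $\mathcal O_\Lambda=\{U\Lambda U^\top:U\in O(n)\}$ of symmetric matrices $\Lambda$.

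\paragraph{Computability and the distance to the boundary.}
Let $\eta$ be the distance from $A$ to the boundary of the convex hull. For finite $\Omega$, Singh and Vishnoi \cite{SV14} gave an algorithm that is polynomial in $1/\eta$. Straszak and Vishnoi \cite{SV19} removed this dependence for a large class of polytopes, by showing that some nearly optimal $Y$ has small norm.

The continuous problem was introduced by Leake and Vishnoi \cite{LV20a}. Their main theorem minimizes $F_A$ to within $\epsilon$ in time polynomial in $d$, $1/\eta$ and $\log(1/\epsilon)$, provided that $\mu$ is ``balanced'' and the integral is given by an oracle. They built the oracle for $\cP_k(\C)$, and treated adjoint orbits in \cite{LV20b}, again in time polynomial in $1/\eta$. To our knowledge these are the best bounds known. They also observed that the remedy of \cite{SV19} is not available: already on $\cP_1(\C)$, every nearly optimal $Y$ can have norm of order $1/\eta$. Since their oracle writes down $e^{-y_i}$ for the eigenvalues $y_i$ of $Y$, its cost grows with this norm. For unitary orbits, Leake, McSwiggen and Vishnoi \cite{LMV21} can sample efficiently even when $Y$ is exponentially large, but averaging samples gives only inverse polynomial accuracy. None of these papers covers $\cP_k(\R)$.

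\subsection{Our contributions}

\paragraph{Polynomial time with no interiority parameter.}
Our main result (Theorem~\ref{thm:main}) solves the problem in polynomial time for $\cP_k(\C)$, for $\cP_k(\R)$, and for the adjoint orbits of all compact connected Lie groups. The algorithm approximates $Y^\star$ in norm, and not only in objective value. It therefore approximates the density pointwise.

\paragraph{Computing the integral in the dual.}
The obstacle in \cite{LV20a} is the oracle, since their number of ellipsoid iterations is already logarithmic in $1/\eta$. We evaluate the logarithm of the integral in time polynomial in the \emph{bit length} of $Y$ (Theorem~\ref{thm:oracle}). For $\cP_k(\R)$ this rests on a formula for the integral as a Pfaffian built from one-dimensional integrals.

\paragraph{The general algorithm and the bounding box.}
Given such an oracle, our algorithm works for every compactly supported measure, balanced or not, and depends on $\eta$ only through quantities that can be forced by the length of the output (Theorem~\ref{thm:general} and Remark~\ref{rem:tight}). We also improve the bound $\|Y^\star\|=O(\frac{n^2}{\eta}\log\frac n\eta)$ of \cite{LV20a} for $\cP_k(\C)$ to $\sqrt{2nk(n-k)}/\eta$. This is the optimal order for $2\le k\le n-2$ (Theorem~\ref{thm:box}).

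\paragraph{A threshold for real orbits.}
All orbits of Hermitian matrices are tractable, so one would hope the same for symmetric matrices. This is false unless $\mathrm P=\mathrm P^{\#\mathrm P}$. Real orbits with two distinct eigenvalues are affine images of $\cP_k(\R)$, and so are tractable. With three distinct eigenvalues the problem is $\#\mathrm P$-hard (Theorem~\ref{thm:hard}). The hardness concerns running times polynomial in $\log(1/\epsilon)$. We do not know whether general real orbits admit algorithms polynomial in $1/\epsilon$.

\subsection{Applications}

\paragraph{Quantum entropy.}
The barycentric entropy of a density matrix \cite{BP76,Sla91} is the optimal KL divergence for $\Omega=\cP_1(\C)$. The algorithm of \cite{LV20a} is efficient when all eigenvalues are at least $1/\poly(n)$. Ours handles every density matrix for which the entropy is finite.

\paragraph{The matrix Bingham distribution.}
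Maximum likelihood estimation for this family is the dual program with $A$ the sample mean. Its normalizing constant has been approached through saddlepoint approximations \cite{KPW13} and asymptotic expansions \cite{BR24,WZZ26}. We compute both the constant and the estimate to any precision. We also give a sampler. This distribution is the exponential mechanism for private principal component analysis \cite{CSS13,KT13}. The polynomial-time samplers we know of are for $k=1$ \cite{KT13,GLLR21,Pow26} or for complex matrices \cite{LMV21}; see also the discussion in \cite{MDFL26}.

\section{Preliminaries}

\paragraph{Notation.}
We work in a Euclidean space $V$ of dimension $d$, with a basis whose Gram matrix is rational. Matrices carry the Frobenius inner product. The probability measure $\mu$ has support $\Omega$, contained in the ball of radius $r\ge1$ about $0$. We put $\cK=\hull(\Omega)$, and $\VL$ is the linear space parallel to the affine hull of $\Omega$. We write $B_\delta(X)$ for an open ball, and $\Delta(t)=\prod_{i<j}(t_i-t_j)$. Numerical inputs are rational and written in binary. Time means bit complexity, except in Theorem~\ref{thm:sample}.

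\paragraph{Relative interior and balance.}
A point $A$ is in the \emph{$\eta$-interior} if $B_\eta(A)\cap(A+\VL)\subseteq\cK$. Define
\[
\kappa(\delta)=\sup_{X\in\Omega}\log\frac1{\mu(B_\delta(X))}.
\]
This is finite by compactness. The balance hypothesis of \cite{LV20a} is that $\kappa(\delta)\le\poly(d,1/\delta)$.

\paragraph{Orbits.}
On an orbit, $\mu$ is always the invariant probability measure. For $\cP_k$ we assume $0<k<n$. An adjoint orbit is specified by the dimension of the center of the Lie algebra, the types of its simple factors, and a point $\Lambda$ of a Cartan subalgebra $\mathfrak h$. We use the standard rational coordinates and inner product for each root system. As in \cite{LV20b}, the points $A$ and $Y$ are then also given in $\mathfrak h$. For $\cP_k(\F)$ they are arbitrary self-adjoint matrices.

\section{The maximum entropy framework}

Put $\cE(Y)=\log\int e^{-\langle Y,X\rangle}d\mu(X)$, and let $\nu_Y$ be the distribution with density $e^{-\langle Y,X\rangle-\cE(Y)}$ with respect to $\mu$. The two programs are
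\[
\textbf{Primal:}\ \ \min\{D_{\rm KL}(\nu\|\mu):\E_\nu X=A\},\qquad
\textbf{Dual:}\ \ \min_{Y\in\VL}F_A(Y)=\langle Y,A\rangle+\cE(Y).
\]
If $A$ is in the relative interior of $\cK$, the dual has a unique minimizer $Y^\star$, and $\nu_{Y^\star}$ solves the primal with value $-F_A(Y^\star)$ \cite[Theorem 4.1 and Appendix A]{LV20a}. For our orbits, proper faces of $\cK$ have measure zero. So these are exactly the points $A$ with finite primal value.

The gradient of $\cE$ at $Y$ is $-\E_{\nu_Y}X$, and its Hessian is the covariance of $\nu_Y$. Thus $\cE$ is convex and $r$-Lipschitz, with Hessian at most $r^2I$. In particular, finite differences turn accurate values of $\cE$ into accurate gradients.

\begin{definition}[Counting oracle]
A \emph{counting oracle} takes a rational $Y$ and an integer $p$, and returns $\cE(Y)$ to within $2^{-p}$. It is \emph{efficient} if its running time is polynomial in $p$ and in the bit lengths of $Y$ and of the description of $\Omega$.
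\end{definition}

\section{Formal statement of our results}

\subsection{Mathematical and computational results}

The first theorem strengthens \cite[Corollary 4.9]{LV20a} and the main theorem of \cite{LV20b}.

\begin{theorem}[Maximum entropy in polynomial time]\label{thm:main}
Let $\Omega$ be $\cP_k(\C)$, $\cP_k(\R)$, or an adjoint orbit of a compact connected Lie group. There is a deterministic algorithm that, given $\Omega$, a rational $A$ in the relative interior of $\cK$, and $\epsilon\in(0,1)$, returns $Y^\circ$ with
\[
\|Y^\circ-Y^\star\|\le\epsilon\qquad\text{and}\qquad F_A(Y^\circ)\le F_A(Y^\star)+\epsilon,
\]
and returns $F_A(Y^\star)$ to within $\epsilon$. Its running time is polynomial in $d$, the input length, and $\log(1/\epsilon)$.
\end{theorem}

Its two main ingredients replace Theorems 4.4 and 4.5 of \cite{LV20a}.

\begin{theorem}[General algorithm]\label{thm:general}
Let $\mu$ be any probability measure with compact support. There is an algorithm that, given $r$, a rational basis of $\VL$, a rational $A$ in the $\eta$-interior, $\epsilon\in(0,1)$, and an efficient counting oracle, returns $Y^\circ\in\VL$ with $F_A(Y^\circ)\le F_A(Y^\star)+\epsilon$. Its running time is polynomial in the input length and in
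\[
\log(1/\epsilon),\qquad \log(2+1/\eta),\qquad \log(2+\kappa(\eta/4)).
\]
The algorithm is not told $\eta$ or $\kappa$. For balanced $\mu$, the last quantity is $O(\log(2+d+1/\eta))$.
\end{theorem}

\begin{remark}\label{rem:tight}
The last two quantities are needed just to write the answer, even for $\epsilon=1$. Let $\mu$ be uniform on $[0,1]$ and $A=\eta$. Then $F_A(y)\ge-\log(1+|y|)$ and $F_A(1/\eta)\le1+\log\eta$, so $1+|Y^\circ|\ge e^{-2}/\eta$. Next let $\mu$ have mass $e^{-\kappa}$ at $1$ and the rest at $0$, and let $A=1/2$. Then $F_A(y)\ge-|y|/2$ and $F_A(-\kappa)\le\log2-\kappa/2$, so $|Y^\circ|\ge\kappa-4$.
\end{remark}

\begin{theorem}[Counting oracles]\label{thm:oracle}
Every $\Omega$ in Theorem~\ref{thm:main} has an efficient counting oracle, uniformly in $\Omega$.
\end{theorem}

Theorem~\ref{thm:main} does not extend to the next class of real orbits.

\begin{theorem}[Hardness for three eigenvalues]\label{thm:hard}
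The following problem is $\#\mathrm P$-hard under polynomial-time Turing reductions. The input is a rational diagonal $n\times n$ matrix $\Lambda$ with three distinct eigenvalues and $\|\Lambda\|\le1$, a rational $A$ in the $\frac1{400n^2}$-interior of $\hull(\mathcal O_\Lambda)$, and $p$ in unary. The output is any $Y^\circ\in\VL$ with $F_A(Y^\circ)\le F_A(Y^\star)+2^{-p}$.
\end{theorem}

Finally, we sharpen \cite[Corollary 6.4]{LV20a}.

\begin{theorem}[Bounding box]\label{thm:box}
For $\Omega=\cP_k(\C)$ and $A$ in the $\eta$-interior, $\|Y^\star\|\le\sqrt{2nk(n-k)}/\eta$. For $2\le k\le n-2$, this cannot be improved by a factor greater than $4$.
\end{theorem}

\subsection{Applications}

The next two statements are special cases of Theorems~\ref{thm:main} and~\ref{thm:oracle}.

\begin{corollary}[Barycentric quantum entropy]
The barycentric entropy of any positive definite rational density matrix can be computed to within $\epsilon$ in time polynomial in its bit length and $\log(1/\epsilon)$.
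\end{corollary}

\begin{corollary}[Matrix Bingham estimation]
On $\cP_k(\R)$, the logarithm of the normalizing constant, and the maximum likelihood estimate whenever it exists, can be computed to within $\epsilon$ in time polynomial in the input length and $\log(1/\epsilon)$.
\end{corollary}

For sampling we count operations on real numbers. These are arithmetic, comparisons, elementary functions, spectral decompositions, and Gaussian or uniform draws.

\begin{theorem}[Matrix Bingham sampling]\label{thm:sample}
Given a real symmetric $Y$ and $\delta\in(0,1)$, one can sample from $\nu_Y$ on $\cP_k(\R)$, to total variation error $\delta$, with $\poly(n,\log(2+\|Y\|),\log(1/\delta))$ operations.
\end{theorem}

\section{Technical overview}

\subsection{Proof overview: counting oracles}
The integral $e^{\cE(Y)}$ can have exponentially many digits. However, it is the maximum of the integrand times a number in $[2^{-\poly},1]$, so it suffices to find this number to additive accuracy. We write it as a polynomial in quantities of moderate size, in which every exponential has a \emph{nonpositive} exponent. Such exponentials can be rounded. After rounding, the polynomial is evaluated exactly as a determinant or a Pfaffian.

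For adjoint orbits this form comes from scaling the rows and columns in the Harish-Chandra formula. For $\cP_k(\R)$, Fourier inversion gives a $k$-fold oscillatory integral, which has too much cancellation to be evaluated directly. Collapsing the contour onto the real axis performs the cancellation symbolically. What survives is a sum of minors selected by a parity rule, and such a sum is a Pfaffian.

\subsection{Proof overview: hardness}
An accurate solver gives the moments of $\langle Y,X\rangle$. These are polynomial in the multiplicities of $\Lambda$ and in the power sums of $Y$, and rational in $n$. By interpolation we may therefore give these parameters values that no matrix attains. The pole at $n=0$ yields an integral over two families of variables, $z$ and $x$, with an arbitrary weight on the variables $z$. The third eigenvalue is what provides two families. A suitable weight makes the integral over $z$ an arbitrary determinant $\det[g_a(x_b)]$ divided by $\Delta(x)$. The integral over $x$ then pairs this determinant with $\Delta(x)^3$, and this pairing encodes a known $\#\mathrm P$-hard problem.

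\section{Bounding box}

\subsection{General bounding box}
The following lemma is the argument of \cite[Section 6]{LV20a}, in the form we need.

\begin{lemma}\label{lem:basic}
For all $Y$ and $\delta>0$,
\[
-\delta\|Y\|-\kappa(\delta)\le\cE(Y)+\min_{X\in\Omega}\langle Y,X\rangle\le0 .
\]
If $A$ is in the $\eta$-interior, then $\|Y^\star\|\le2\kappa(\eta/2)/\eta$. On an orbit of a compact group of isometries, $\kappa(\delta)\le d\log(1+2r/\delta)$, and so
\begin{equation}\label{eq:normalized}
e^{-1}(1+2r\|Y\|)^{-d}\le\exp\Big(\cE(Y)+\min_{X\in\Omega}\langle Y,X\rangle\Big)\le1 .
\end{equation}
\end{lemma}
\begin{proof}
For the first lower bound, restrict the integral to the $\delta$-ball about a minimizer. For $Y\in\VL$, interiority gives $\langle Y,A\rangle-\min\langle Y,X\rangle\ge\eta\|Y\|$. Hence $0=F_A(0)\ge F_A(Y^\star)\ge\frac\eta2\|Y^\star\|-\kappa(\eta/2)$. A maximal $\delta$-separated subset of an orbit has at most $(1+2r/\delta)^d$ points. The $\delta$-balls about them cover the orbit and have equal mass. Taking $\delta=1/\|Y\|$ gives \eqref{eq:normalized}.
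\end{proof}

\subsection{Rank-$k$ projections}
Let $Z=(Z_{ij})_{i\le k<j}\in\F^{k\times(n-k)}$ have operator norm less than $1$. Let $X(Z)=R^*R\in\cP_k(\F)$, where $R=[(I-ZZ^*)^{1/2},\,Z]$. Then $X_{ii}=1-\sum_j|Z_{ij}|^2$ for $i\le k$, and $X_{jj}=\sum_i|Z_{ij}|^2$ for $j>k$. So for $Y=\diag(y)$,
\begin{equation}\label{eq:quadratic}
\langle Y,X(Z)\rangle=y_1+\dots+y_k+\sum_{i\le k<j}(y_j-y_i)|Z_{ij}|^2 .
\end{equation}

\begin{lemma}\label{lem:ball}
Let $\beta=\dim_\R\F$. If $Z$ has density proportional to $\det(I-ZZ^*)^{\beta/2-1}$ on the operator norm ball, then $X(Z)$ has law $\mu$.
\end{lemma}
\begin{proof}
Both laws are invariant under the stabilizer of the coordinate subspace $\F^k$. They are therefore determined by the law of the principal angles to $\F^k$. The squared sines of these angles are the squared singular values $s_i$ of $Z$. Their density is proportional to $|\Delta(s)|^\beta\prod_is_i^{\beta(|n-2k|+1)/2-1}(1-s_i)^{\beta/2-1}$, which is the classical law for a uniformly random subspace \cite{Jam54,Jam64}.
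\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Choose a basis in which $Y^\star=\diag(y)$ with $y_1\le\dots\le y_n$. By invariance under diagonal sign changes, $A=\diag(a)$. Moving $A$ by $t(E_{ii}-E_{jj})$ shows that $\min(a_i,1-a_i)\ge\eta/\sqrt2$ for all $i$.

By \eqref{eq:quadratic} and Lemma~\ref{lem:ball}, under $\nu_{Y^\star}$ the matrix $Z$ has density proportional to $e^{-\sum_jq_j}$ on the ball, where $q_j=\sum_{i\le k}(y_j-y_i)|Z_{ij}|^2$. We integrate along rays, in the spirit of \cite{KV06}. Condition on the direction of column $j$ and on all the other columns. Then $q_j$ is either zero, or a $\mathrm{Gamma}(k)$ variable conditioned to lie below a threshold. Hence $(y_j-y_k)a_j\le\E q_j\le k$ for $j>k$. The same argument for rows gives $(y_k-y_i)(1-a_i)\le n-k$ for $i\le k$. Since $Y^\star$ is traceless,
\[
\|Y^\star\|^2\le\sum_i(y_i-y_k)^2\le\frac2{\eta^2}\big((n-k)k^2+k(n-k)^2\big)=\frac{2nk(n-k)}{\eta^2}.
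\]

For the lower bound we may assume $2\le k\le n/2$, by the symmetry $X\mapsto I-X$. Let $Y^\star$ be the traceless part of $-T\diag(1^{k-1},0^{n-k+1})$, and let $A$ be the mean of $\nu_{Y^\star}$. Rescale the first $k-1$ rows of $Z$ by $\sqrt T$ and let $T\to\infty$. Dominated convergence gives $T(1-a_i)\to n-k$ for $i<k$. By symmetry the other $a_j$ tend to $1/(n-k+1)$. So we can take $\eta=(1-o(1))(n-k)/T$, and
\[
\eta^2\|Y^\star\|^2\to(n-k)^2\,\frac{(k-1)(n-k+1)}n\ge\frac{nk(n-k)}8.\qedhere
\]
\end{proof}

\section{Counting oracles}

In this section we prove Theorem~\ref{thm:oracle}, and then Theorem~\ref{thm:sample}. We start with three reductions.

First, $\cE(Y)$ is $r$-Lipschitz in $Y$ and $\|Y\|$-Lipschitz in $\Lambda$, and it is invariant under conjugation. Eigenvalues of rational self-adjoint matrices can be approximated in polynomial time. So we may replace $-Y$ by a rational vector $x$ in the open dominant Weyl chamber. For matrices this means $x_1>\dots>x_n$. For adjoint orbits we do the same with $\Lambda$.

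Second, by \eqref{eq:normalized} it suffices to compute the \emph{normalized integral}, the middle term of \eqref{eq:normalized}, to additive error $2^{-p}$ for a given $p$.

Third, we use the following \emph{rounding principle}. Let $\Pi$ be a polynomial of degree at most $s$, whose coefficients have absolute sum at most $2^s$. Suppose its arguments are at most $2^s$ in absolute value. Moving each argument by at most $\delta\le1$ changes $\Pi$ by at most $2^{O(s^2)}\delta$. So for polynomially bounded $s$ it is enough to approximate the arguments, and to evaluate $\Pi$ exactly at rational points with nonzero coordinates. An argument $e^{-t}$ with rational $t\ge0$ is easy to approximate to within $2^{-p}$ however large $t$ is: if $t>p$, use $2^{-p}$.

\subsection{Algorithm for adjoint orbits}
This case includes $\cP_k(\C)$. The integral factors over the center, where it is trivial, and the simple factors. For a simple factor with Weyl group $W$, Harish-Chandra's formula \cite{HC57} states that
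\[
\int e^{\langle x,X\rangle}d\mu(X)=\frac{\varpi(\rho)}{\varpi(x)\varpi(\Lambda)}\,\Sigma,\qquad
\Sigma=\sum_{w\in W}\det(w)e^{\langle wx,\Lambda\rangle}.
\]
Here $\varpi(x)=\prod_{\alpha>0}\langle\alpha,x\rangle$, and $\rho$ is half the sum of the positive roots. The prefactor is a rational number of polynomial length. The maximum of $\langle x,X\rangle$ is $\langle x,\Lambda\rangle$, so we must approximate $e^{-\langle x,\Lambda\rangle}\Sigma$. For the five exceptional types this is a signed sum of boundedly many terms $e^{-t}$ with $t\ge0$.

For the classical types, let $\lambda_i$ be the coordinates of $\Lambda$. In type $D$, put $\varsigma=\operatorname{sign}(x_n\lambda_n)$, which we may assume is nonzero, and then replace $x_n,\lambda_n$ by their absolute values. Now $x$ and $\lambda$ are decreasing, and they are positive in types $B,C,D$. Put
\[
v_j=\sum_{l=j}^{n-1}x_l(\lambda_l-\lambda_{l+1}),\qquad u_i=x_i\lambda_i-v_i,\qquad P_{ij}=e^{x_i\lambda_j-u_i-v_j}.
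\]
Then
\[
u_i+v_j-x_i\lambda_j=\sum_{l=\min(i,j)}^{\max(i,j)-1}|x_i-x_l|(\lambda_l-\lambda_{l+1})\ge0,
\]
with equality for $i=j$. In types $B,C,D$, also put $\zeta=e^{-2x_n\lambda_n}$ and $N_{ij}=P_{ij}e^{-2(x_i\lambda_j-x_n\lambda_n)}$. All these exponents are nonpositive. Summing over the (signed) permutations in $W$ gives
\[
e^{-\langle x,\Lambda\rangle}\Sigma=
\begin{cases}
\det P&\text{in type }A,\\
\det(P-\zeta N)&\text{in types }B,C,\\
\frac12\big(\det(P+\zeta N)+\det(P-\zeta N)\big)&\text{in type }D,\ \varsigma=1,\\
\frac1{2\zeta}\big(\det(P+\zeta N)-\det(P-\zeta N)\big)&\text{in type }D,\ \varsigma=-1,
\end{cases}
\]
where the left side refers to the original $x$ and $\Lambda$. Each right side is a polynomial in $P,N,\zeta$ to which the rounding principle applies.

\subsection{Algorithm for real projections}

\subsubsection{Evaluating the dual integral}
Let $I_n(x)=\int_{\cP_k(\R)}e^{\sum_ix_iX_{ii}}d\mu(X)$, and let $\Gamma_k(a)=\pi^{k(k-1)/4}\prod_{j=0}^{k-1}\Gamma(a-j/2)$. The case $k=1$ of the next formula is known; see for example \cite{WZZ26}. Our starting point is the conditioned Gaussian representation used in \cite{KPW13}. A contour integral similar to \eqref{eq:vertical} was obtained by Onatski \cite{Ona12} for odd $n-k$.

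\begin{proposition}[Real evaluation formula]\label{prop:real}
Let $1\le k\le n$ and $x_1>\dots>x_n>x_{n+1}=-\infty$. Define the $k\times n$ matrix
\[
B_{am}=\int_{x_{m+1}}^{x_m}t^{k-a}e^t\prod_{i=1}^n|t-x_i|^{-1/2}\,dt .
\]
Call a set $M=\{m_1<\dots<m_k\}$ of columns \emph{alternating} if $m_j\equiv j\pmod2$ for all $j$. Then
\[
I_n(x)=\frac{\Gamma_k(n/2)}{\pi^{k/2}\,\Gamma_k(k/2)}\sum_{M\ \mathrm{alternating}}(-1)^{\sum_j(m_j-j)/2}\det B_M .
\]
\end{proposition}
\begin{proof}
First assume $n>2k$. Let $w(s)=e^s\prod_i(s-x_i)^{-1/2}$, with principal branches, and fix $c>x_1$.

\emph{Fourier inversion.} Let $U$ be a uniform $n\times k$ matrix with orthonormal columns. For positive definite $k\times k$ matrices $W$, put
\[
\phi(W)=\Gamma_k(n/2)^{-1}(\det W)^{(n-k-1)/2}\;\E\,e^{\Tr(\diag(x)UWU^\top)},
\]
and put $\phi=0$ on the other symmetric matrices. Let $S=cI+\ii T$ with $T$ real symmetric. Polar coordinates $G=UW^{1/2}$ on $\R^{n\times k}$ \cite[Chapter 2]{Mui82} give
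\[
\int\phi(W)e^{-\Tr SW}dW=\pi^{-nk/2}\int e^{\Tr(G^\top\diag(x)G)-\Tr(GSG^\top)}dG=\prod_i\det(S-x_iI)^{-1/2}.
\]
In terms of the ordered eigenvalues $t_j$ of $T$, Lebesgue measure is $\pi^{k^2/2}\Gamma_k(k/2)^{-1}|\Delta(t)|\,dt$ \cite[Chapter 3]{Mui82}. Since $n>2k$, the transform is integrable in $T$. We invert it at $W=I$, where $\phi$ is continuous. The inversion constant for the pairing $\Tr TW$ is $2^{-k}\pi^{-k(k+1)/2}$, so
\begin{equation}\label{eq:vertical}
I_n(x)=\frac{\Gamma_k(n/2)}{2^k\pi^{k/2}\Gamma_k(k/2)}\,J,\qquad J=\int_{t_1<\dots<t_k}|\Delta(t)|\prod_jw(c+\ii t_j)\,dt .
\end{equation}

\emph{Moving the contour.} For an oriented path $\gamma$ in $\C\setminus(-\infty,x_1]$, let
\[
K(\gamma)=\int\prod_{j<l}(s_l-s_j)\prod_jw(s_j)\,ds_j,
\]
taken over points $s_1,\dots,s_k$ that occur in this order along $\gamma$. For the upward line $\Re s=c$ we have $K=\ii^{k(k+1)/2}J$. Expanding the Vandermonde determinant writes $K$ as a sum of iterated integrals of the holomorphic forms $s^{a-1}w(s)\,ds$, $1\le a\le k$. The domain is simply connected, so taking repeated antiderivatives shows that $K$ depends only on the endpoints of $\gamma$.

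Replace the segment from $c-\ii R$ to $c+\ii R$ by four pieces: a quarter circle to $c-R$, the lower side of the cut up to $x_1$, the upper side back to $c-R$, and a quarter circle to $c+\ii R$. The singularities at the $x_i$ are integrable, so dominated convergence lets us put the path on the cut. On $\Re s\le c$ the forms are $O(|s|^{-3/2})$ at infinity. Their total mass on the path is therefore bounded, and their mass on the arcs tends to $0$. As $R\to\infty$, only the two sides of the cut remain.

Fix real points $t_1>\dots>t_k$ with $t_j\in(x_{m_j+1},x_{m_j})$, and sum over the side on which each lies. On the lower side, $w(t_j)=\ii^{m_j}|w(t_j)|$, and $t_j$ comes before $t_1,\dots,t_{j-1}$ along the path. On the upper side, $w(t_j)=(-\ii)^{m_j}|w(t_j)|$, the orientation is reversed, and $t_j$ comes after these $j-1$ points. So, relative to $\Delta(t)\prod_j|w(t_j)|\,dt$, the point $t_j$ contributes the factor
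\[
\ii^{m_j}-(-1)^{j-1}(-\ii)^{m_j}=\ii^{m_j}\big(1+(-1)^{m_j+j}\big).
\]
This vanishes unless $m_j\equiv j\pmod 2$. The surviving $m_j$ are therefore distinct, and the integral over the corresponding box is $\det B_M$. Hence $K=2^k\sum_M\ii^{\sum m_j}\det B_M$. With \eqref{eq:vertical}, this proves the formula for $n>2k$.

\emph{Smaller $n$.} Suppose the formula holds for $n+1$, where $n\ge k$. Put $x_{n+1}=-T$, multiply both sides by $T^{k/2}$, and let $T\to\infty$. The last diagonal entry of $X$ has law $\mathrm{Beta}(\frac k2,\frac{n+1-k}2)$. As that entry tends to $0$, the conditional law of $X$ tends to the invariant measure in dimension $n$. So the left side tends to
\[
\frac{\Gamma(\frac{n+1}2)}{\Gamma(\frac{n+1-k}2)}I_n(x)=\frac{\Gamma_k(\frac{n+1}2)}{\Gamma_k(\frac n2)}I_n(x).
\]
On the right, $\sqrt T\,B$ tends to the matrix $B$ for dimension $n$, followed by a zero column. This gives the formula for $n$.
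\end{proof}

\subsubsection{Computing the sum}

\begin{lemma}\label{lem:pf}
For any rational $k\times n$ matrix $B$, the sum in Proposition~\ref{prop:real} can be computed exactly in polynomial time.
\end{lemma}
\begin{proof}
For alternating $M$ we have $(m_j-j)/2=\lfloor m_j/2\rfloor-\lfloor j/2\rfloor$. So the signs can be absorbed into the columns, up to one global sign. If $k$ is odd, add a last row and a last column that are zero except for a $1$ where they meet, and give the new column an even index. Thus we may assume $k$ is even.

The minor summation formula \cite{IW95} states that $\Pf(BQB^\top)=\sum_{|M|=k}\Pf(Q_{M,M})\det B_M$ for skew-symmetric $Q$. Suppose $Q_{ml}=a_mb_l$ for $m<l$. Then $\Pf(Q_{M,M})=a_{m_1}b_{m_2}a_{m_3}b_{m_4}\cdots$. This follows by induction from the expansion along the first row, in which the terms after the first cancel in consecutive pairs. Take $a$ and $b$ to be the indicators of the odd and even indices. The sum is then $\Pf(BQB^\top)$.
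\end{proof}

Shifting $x$ does not change the normalized integral $e^{-x_1-\dots-x_k}I_n(x)$, so assume $x_k=0$. Put $\tilde B_{am}=e^{-x_m}B_{am}$ and $z_m=e^{-|x_m|}$. Then
\[
e^{-x_1-\dots-x_k}\det B_M=\det\tilde B_M\prod_{m\in M\triangle\{1,\dots,k\}}z_m .
\]
So the normalized integral is an explicit constant times a polynomial in $\tilde B$ and $z$. At a rational point with all $z_m\ne0$, we evaluate this polynomial by scaling column $m$ of $\tilde B$ by $1/z_m$ for $m\le k$ and by $z_m$ for $m>k$, applying Lemma~\ref{lem:pf}, and multiplying by $z_1\cdots z_k$. By the rounding principle, the next lemma completes the proof of Theorem~\ref{thm:oracle}.

\begin{lemma}
Let $s$ be the bit length of $x$. Then $|\tilde B_{am}|\le2^{\poly(n,s)}$, and $\tilde B_{am}$ can be computed to within $2^{-p}$ in time $\poly(n,s,p)$.
\end{lemma}
\begin{proof}
Let $\delta(t)=\min_i|t-x_i|$. All but one of the $x_i$ are at distance at least $2^{-O(s)}$ from $t$. So the integrand of $\tilde B_{am}$ is at most $2^{\poly(n,s)}e^{(t-x_m)/2}\delta(t)^{-1/2}$ in absolute value. This gives the first claim. It also shows that discarding the points with $\delta(t)<4^{-q}$ or $t<x_m-2q$ costs at most $2^{\poly(n,s)-q}$.

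Divide what remains into $O(q)$ intervals $[c-h,c+h]$ with $h\le\min(1,\delta(c))/4$, whose lengths shrink geometrically toward the ends. On such an interval the integrand is
\[
\Big(e^{c-x_m}\prod_i|c-x_i|^{-1/2}\Big)\cdot t^{k-a}e^{t-c}\prod_i\Big(1+\frac{t-c}{c-x_i}\Big)^{-1/2}.
\]
This is holomorphic and bounded by $2^{\poly(n,s)+q}$ on the disc $|t-c|\le2h$. So its Taylor polynomial of degree $2q$ has error at most $2^{\poly(n,s)-q}$ on the interval. The first factor is a constant that is easy to approximate. The second has rational Taylor coefficients, computable in polynomial time. Take $q=p+\poly(n,s)$ and integrate the Taylor polynomials.
\end{proof}

\subsection{Sampling from $\cP_k(\R)$}
We use stochastic localization \cite{Eld13} as a sampler, as in \cite{EMS22}. Since $\|X\|$ is constant on $\cP_k(\R)$, the process stays within the family $\nu_Y$. We stop it when a spectral gap opens. If $Y$ has eigenvalues $y_1\le\dots\le y_n$, let $\gap(Y)=y_{k+1}-y_k$.

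\begin{lemma}\label{lem:gap}
Under $\nu_Y$, the variance $v=\E\|X-\E X\|^2$ is at least $1/(2+\gap(Y))$.
\end{lemma}
\begin{proof}
Take $Y$ diagonal, so that $\E X=\diag(a)$. Integrating by parts along rotations of the $(i,j)$ plane gives $a_i-a_j=2(y_j-y_i)\E X_{ij}^2$. Hence $a$ is nonincreasing, and $a_k-a_{k+1}\le\gap(Y)\,v$. Let $S=\sum_{i\le k}(1-a_i)=\sum_{j>k}a_j$. Then $v=\sum_ia_i(1-a_i)\ge(a_k+1-a_{k+1})S\ge S$. So $a_k-a_{k+1}\ge1-2S\ge1-2v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Let $d=n(n+1)/2$ and $h=1/(k(d+1))$. For the analysis, draw $X\sim\nu_Y$ and put $Y_s=Y-shX+\sqrt h\,(G_1+\dots+G_s)$, where the $G_i$ are independent standard Gaussians in $V$. Since $\|X\|^2=k$, Bayes' rule shows that the law of $X$ given $Y_0,\dots,Y_s$ is $\nu_{Y_s}$. It also shows that the next increment $W$ has conditional density proportional to $e^{\cE(Y_s+W)-\|W\|^2/2h}$.

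We can generate this increment without knowing $X$. Propose $W\sim N(0,I/(kd))$, and accept with probability
\[
\exp\Big(\cE(Y_s+W)-\cE(Y_s)-\tfrac12(1+k\|W\|^2)\Big).
\]
Since $\cE$ is $\sqrt k$-Lipschitz, this lies in $[e^{-1-k\|W\|^2},1]$. By Jensen's inequality its mean is at least $e^{-2}$.

Let $g=Cd\log(n(2+\|Y\|)/\delta)$ for a large constant $C$. Stop at the first $Y'=Y_s$ with $\gap(Y')\ge g$. The estimator $(Y-Y_s)/(sh)$ of $X$ has mean square error $d/(sh)$, which bounds the expected variance of $\nu_{Y_s}$. By Lemma~\ref{lem:gap}, $\Pr[\gap(Y_s)<g]\le(g+2)d/(sh)$, from any starting point. So, except with probability $\delta/4$, we stop within $S=O(gdh^{-1}\log(4/\delta))$ steps. Each step has expected length at most $2$. Hence $\|Y'\|\le\|Y\|+8S/\delta$, except with a further probability $\delta/4$. The law of $X$ given the stopped path is $\nu_{Y'}$, so it remains to sample from $\nu_{Y'}$.

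Diagonalize $Y'$ and use the coordinates $Z$ of Lemma~\ref{lem:ball}. By \eqref{eq:quadratic} and \eqref{eq:normalized}, for $C$ large enough,
\[
\nu_{Y'}(\|Z\|^2>1/2)\le e^{1-g/2}(1+2\sqrt k\|Y'\|)^d\le\delta/4 .
\]
Propose independent centered Gaussians $Z_{ij}$ of variance $1/(2(y'_j-y'_i))$. Reject if $\|Z\|^2>1/2$. Otherwise accept with probability $(2\det(I-ZZ^\top))^{-1/2}$, which lies in $[2^{-1/2},1]$. Since $\E\|Z\|^2\le d/(2g)\le1/4$, each trial succeeds with constant probability. The result $X(Z)$ has law $\nu_{Y'}$ conditioned on $\|Z\|^2\le1/2$.

Finally, limit each rejection loop to $O(\log(S/\delta))$ trials, and compute $\cE$ by Theorem~\ref{thm:oracle} at rounded arguments to $O(\log(S/\delta))$ bits. This adds at most $\delta/4$ to the error.
\end{proof}

\section{Computing maximum entropy measures}

\subsection{The ellipsoid framework}
We use the ellipsoid method in the following form \cite[Theorem 4.3.13]{GLS88}. Suppose a convex function is given by an oracle for its values to any precision. Given $R\ge1$ and $\epsilon>0$, one can find a point of norm at most $2R$ whose value exceeds the minimum over the ball of radius $R$ by at most $\epsilon$. The algorithm is oracle-polynomial in the dimension, $\log R$ and $\log(1/\epsilon)$.

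\begin{proof}[Proof of Theorem~\ref{thm:general}]
We work inside $\VL$, and first find a certified bound on $\|Y^\star\|$. Compute an orthogonal rational basis $v_i$ of $\VL$ with $1/2\le\|v_i\|\le1$. For $R=2,4,8,\dots$, do the following for each $v\in\{\pm v_i\}$. Minimize $F_{A-v/R}$ over the ball of radius $R$ to accuracy $\frac12(32drR)^{-2}$, obtaining $Y_v$. Then estimate $\nabla F_{A-v/R}(Y_v)$ to within $1/(32dR)$. Stop when all the estimates have norm at most $1/(8dR)$.

Suppose $R\ge\max(2,4\kappa(\eta/4))/\eta$. Then each $A-v/R$ is in the $\eta/2$-interior, and by Lemma~\ref{lem:basic} the ball contains the global minimizer. A convex function $f$ with Hessian at most $r^2I$ satisfies $\|\nabla f\|^2\le2r^2(f-\min f)$. So each gradient has norm at most $1/(32dR)$, and the loop stops.

When the loop stops, $\|\nabla F_A(Y_v)-v/R\|\le1/(4dR)$ for every $v$. Choose $v$ with $\langle v,Y^\star\rangle\ge\|Y^\star\|/(2d)$. The function $F_A$ is convex and $2r$-Lipschitz, and vanishes at $0$. Therefore
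\[
0\ge F_A(Y^\star)\ge F_A(Y_v)+\langle\nabla F_A(Y_v),Y^\star-Y_v\rangle\ge-8rR+\frac{\|Y^\star\|}{4dR}.
\]
So $\|Y^\star\|\le32drR^2$. One more run of the ellipsoid method, with this radius, gives $Y^\circ$.
\end{proof}

\subsection{Approximating the optimizer}

\begin{lemma}[Strong convexity]\label{lem:strong}
Let $\Omega$ be as in Theorem~\ref{thm:main}, and let $A$ be in the $\eta$-interior. For an absolute constant $C$, on $\VL$ we have
\[
\nabla^2\cE(Y^\star)\succeq\sigma I,\qquad\sigma=\frac{\eta^2}{ed}\big(C(1+2\pi r\|Y^\star\|)\big)^{-d^2}.
\]
\end{lemma}
\begin{proof}
Let $G$ be the connected group that acts on $\Omega$, which is $SO(n)$ for $\cP_k(\R)$. Let $v(Z)$ be the variance of $\langle Z,X\rangle$ under $\nu_{Y^\star}$, and fix a unit vector $Z\in\VL$.

The quadratic form $\phi(X)=\int_G\langle gZ,X\rangle^2dg$ is convex, and it has a constant value $\phi_0$ on $\Omega$. Since $A\pm\eta Z\in\cK$, we get $\phi_0\ge\phi(A)+\eta^2\phi(Z)$. Also, $\phi(Z)$ is the squared Frobenius norm of $\int(gZ)(gZ)^\top dg$. That matrix has trace $1$, so $\phi(Z)\ge1/d$. Hence $\int v(gZ)\,dg=\phi_0-\phi(A)\ge\eta^2/d$, and some $g$ has $v(gZ)\ge\eta^2/d$.

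This $g$ acts on $V$ as $e^\Xi$, where $e^{t\Xi}$ is a one-parameter subgroup and $\|\Xi\|_{\rm op}\le2\pi$. For $SO(n)$, take rotation angles in $[-\pi,\pi]$. For an adjoint group, take a logarithm conjugate into the fundamental alcove. Let $f(t)=v(e^{t\Xi}Z)$ and $\tau=1/(1+2\pi r\|Y^\star\|)$. For $0\le t\le\tau$, the map $e^{t\Xi}$ preserves $\mu$ and changes the density of $\nu_{Y^\star}$ by a factor of at most $e$. So $f(t)\le e\,v(Z)$ on $[0,\tau]$.

The function $f$ is a sum of at most $d^2$ terms $ce^{\ii\omega t}$ with $\omega$ real. For such sums, Tur\'an's lemma \cite{Naz94} gives $|f(1)|\le(C/\tau)^{d^2}\max_{[0,\tau]}|f|$. Since $f(1)\ge\eta^2/d$, we get $v(Z)\ge\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $\eta\ge2^{-\poly}$ for every rational $A$ in the relative interior. For $\cP_k(\F)$ we have $\cK=\{0\preceq A\preceq I,\ \Tr A=k\}$, so we can take $\eta=\det A\det(I-A)$. Theorems~\ref{thm:general} and~\ref{thm:oracle}, with Lemma~\ref{lem:basic}, then minimize $F_A$ in polynomial time.

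For an adjoint orbit, $\VL$ is the sum of the simple factors in which $\Lambda$ is nonzero. By Kostant's theorem \cite{Kos73}, the projection of $\Omega$ to $\mathfrak h$ is the polytope $\hull(W\Lambda)=\cK\cap\mathfrak h$. Its facet normals are Weyl translates of fundamental weights, so its facet inequalities have polynomial length. Hence $A$ is in the $\eta$-interior of this polytope, for an explicit $\eta=2^{-\poly}$. It is also in the $\eta$-interior of $\cK$. Indeed, by Kostant's theorem any $A'$ has a conjugate $A''\in\mathfrak h$ with $\langle A'',A\rangle\ge\langle A',A\rangle$, and so $\|A''-A\|\le\|A'-A\|$. By uniqueness, $Y^\star$ is fixed by the maximal torus, so it lies in $\mathfrak h$. We apply Theorem~\ref{thm:general} to the projection of $\mu$ to $\mathfrak h$. Projecting does not increase $\kappa$, and the new exponential integral is the restriction of $\cE$ to $\mathfrak h$.

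It remains to pass from values to distances. If $\|Y-Y^\star\|\le1/(2r)$, then $\nu_Y\ge\nu_{Y^\star}/e$, so $\nabla^2\cE(Y)\succeq(\sigma/e)I$ on $\VL$. By convexity,
\[
F_A(Y)-F_A(Y^\star)\ge\frac\sigma{2e}\min\Big(\|Y-Y^\star\|,\frac1{2r}\Big)^2\qquad(Y\in\VL).
\]
By Lemmas~\ref{lem:basic} and~\ref{lem:strong}, $\sigma\ge2^{-\poly}$. So it suffices to minimize $F_A$ to accuracy $2^{-\poly}\epsilon^2$. One more oracle call gives the optimal value.
\end{proof}

\section{Hardness for real orbits with three eigenvalues}

In this section we prove Theorem~\ref{thm:hard}. The letters $k$ and $m$ now denote numbers of variables. We reduce from the following problem, which is closely related to the mixed discriminants of Gurvits \cite{Gur05}.

\begin{theorem}[Ivanov \cite{Iva17}]\label{thm:ivanov}
Given vectors $v_{c,1},\dots,v_{c,4}\in\mathbb Z^{2h}$ for $1\le c\le h$, it is $\#\mathrm P$-hard to compute the integer
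\begin{equation}\label{eq:wedge}
\bigwedge_{c=1}^h\,(v_{c,1}\wedge v_{c,2}+v_{c,3}\wedge v_{c,4}).
\end{equation}
\end{theorem}

Say that one quantity \emph{reduces} to another if it is a linear combination of polynomially many instances of the other, where the instances and the rational coefficients are computable in polynomial time. Degrees and dimensions are written in unary. Such a reduction loses only polynomially many bits of accuracy. We will reduce \eqref{eq:wedge}, in a constant number of steps, to the moments
\[
T_D(Y,\Lambda)=\frac1{D!}\int_{O(n)}(\Tr YU\Lambda U^\top)^D\,dU ,
\]
where $\Lambda$ has three distinct eigenvalues and $Y$ is real diagonal. The entries of $Y$ will be the roots of a given rational polynomial, so they can be approximated in polynomial time.

\subsection{From maximum entropy to moments}

\begin{lemma}\label{lem:moments}
With an oracle for the problem in Theorem~\ref{thm:hard}, such a moment can be computed to within $2^{-p}$ in time polynomial in $p$, $D$ and the input length.
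\end{lemma}
\begin{proof}
Round $Y$ to a rational matrix. Shifting and scaling $Y$ and $\Lambda$ only rescales $s$ in $\sum_DT_Ds^D=e^{\cE(-sY)}$, and multiplies the series by an exponential. So assume that both are traceless, $\|Y\|\le1$, and $1/2\le\|\Lambda\|\le1$. The traceless symmetric matrices form an irreducible representation of $O(n)$, which is $\VL$. Hence $\mu$ has mean $0$ and covariance $\sigma I$, where $\sigma=\|\Lambda\|^2/\dim\VL\ge1/(4n^2)$. For $\|W\|\le1/10$, comparing densities gives
\[
e^{-1/5}\sigma I\preceq\nabla^2\cE(W)\preceq e^{1/5}\sigma I .
\]
If $A\in\VL$ and $\|A\|\le\sigma/50$, it follows that $F_A>\sigma/500$ on the sphere $\|W\|=1/10$. So the minimizer $Y^\star(A)$ exists and lies inside this sphere. For $\epsilon<\sigma/500$, every $\epsilon$-optimal point is within $2\sqrt{\epsilon/\sigma}$ of it. In particular, all $A$ with $\|A\|\le\sigma/100$ are in the $\frac1{400n^2}$-interior, and for these $A$ the oracle computes $Y^\star(A)$ to any precision.

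Fix $W$ with $\|W\|\le1/200$. The map $A\mapsto A+\sigma(Y^\star(A)-W)$ has derivative $I-\sigma(\nabla^2\cE)^{-1}$, of norm at most $e^{1/5}-1<1/4$. It sends the ball of radius $\sigma/100$ into the ball of radius $3\sigma/400$. Its fixed point is $-\nabla\cE(W)$. So iterating it, with rounding, computes $\nabla\cE(W)$ to any precision in polynomial time.

We can thus evaluate $\frac d{ds}\cE(-sY)$ for real $|s|\le1/200$. This function is holomorphic and bounded by $5$ on $|s|\le1/2$, because $|e^{\cE(-sY)}-1|\le e^{1/2}-1$ there. Finite differences with an exponentially small step give its first $D$ Taylor coefficients. Integrating and exponentiating the series gives $T_D$.
\end{proof}

\subsection{Interpolating the moments}
Let $P_\lambda$ be the Jack symmetric functions with parameter $\alpha=1/2$. Let $Q_\lambda$, a positive multiple of $P_\lambda$, be the dual basis. A \emph{specialization} $\rho$ assigns values $p_s(\rho)$ to the power sums, and hence to all symmetric functions. Put
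\begin{gather*}
(u)_\lambda=\prod_{(i,j)\in\lambda}(u+j-2i+1),\qquad g_\rho(z)=\exp\Big(2\sum_{s\ge1}p_s(\rho)\frac{z^s}s\Big),\\
S_D(u;\rho',\rho)=\sum_{|\lambda|=D}\frac{P_\lambda(\rho')Q_\lambda(\rho)}{(u)_\lambda}.
\end{gather*}
We use the following facts from \cite[Chapters VI.10 and VII.3]{Mac95}. In (J1)--(J3), $z=(z_1,\dots,z_m)$ and partitions have at most $m$ rows. The other $P_\lambda$ vanish at $z$.
\begin{itemize}
\item[(J1)] $\sum_\lambda P_\lambda(z)Q_\lambda(\rho)=\prod_ig_\rho(z_i)$. If $g_\rho(z)=e^z$, then $Q_\lambda(\rho)=Q_\lambda(1^m)/(2m)_\lambda$.
\item[(J2)] $P_{\lambda+L^m}(z)=(z_1\cdots z_m)^LP_\lambda(z)$, where $L^m$ is the partition with $m$ rows of length $L$.
\item[(J3)] Let $\langle f,g\rangle_m$ be the constant term of $\Delta(z)^4(z_1\cdots z_m)^{2-2m}f(z)g(1/z)$. The $P_\lambda$ are orthogonal, and $\langle P_\lambda,Q_\lambda\rangle_m=C_m(2m)_\lambda/(2m-1)_\lambda$, where $C_m=(2m)!/2^m$.
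\item[(J4)] Let $p_s(\rho_Y)=-\frac12\Tr Y^s$. For $n\ge D$, we have $T_D(Y,\Lambda)=(-2)^DS_D(-n;\rho_\Lambda,\rho_Y)$.
\end{itemize}
Fact (J4) combines two standard statements. The first is the zonal expansion \cite{Jam64}
\[
T_D=\sum_{|\lambda|=D}\frac{P^{(2)}_\lambda(Y)Q^{(2)}_\lambda(\Lambda)}{\prod_{(i,j)\in\lambda}\big(\frac{n-i+1}2+j-1\big)},
\]
in Jack functions with $\alpha=2$. The second is that the automorphism $p_s\mapsto(-1)^{s-1}p_s/2$ sends $P_{\lambda'},Q_{\lambda'}$ to $Q^{(2)}_\lambda,P^{(2)}_\lambda$, where $\lambda'$ is the conjugate partition.

The next step treats power sums as free parameters, an idea used for monomial symmetric polynomials in \cite{CLS22}.

\begin{lemma}\label{lem:S}
Let $b=(1^k,t^{m-k})$ with $t\ge2$ an integer, and let $\rho$ be any rational specialization. Each Laurent coefficient of $S_D(u;b,\rho)$ at $u=0$ of nonpositive order reduces to moments.
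\end{lemma}
\begin{proof}
Take $n>2D+2$ and $\Lambda=\diag(1^{n_1},t^{n_2},0^{n-n_1-n_2})$ with $1\le n_1,n_2\le D+1$. By Newton's identities there is a monic rational polynomial $\psi$ of degree $n$ whose complex roots have power sums $-2p_s(\rho)$ for $s\le D$. Let $\psi_\theta=(1-\theta)\prod_{i=1}^n(z-i)+\theta\psi$. For $0\le\theta\le2^{-\poly}$, it alternates in sign at $\frac12,\frac32,\dots,n+\frac12$, so its roots are real. Let $Y_\theta$ be the diagonal matrix of these roots. By (J4), $T_D(Y_\theta,\Lambda)$ is a polynomial in $\theta$ of degree at most $D$. Interpolating to $\theta=1$ gives $S_D(-n;\rho_\Lambda,\rho)$.

This is a polynomial of degree at most $D$ in $(n_1,n_2)$. Interpolating to $n_1=-2k$ and $n_2=-2(m-k)$ gives $S_D(-n;b,\rho)$. Finally, $S_D(u;b,\rho)\prod_{c=-2D}^D(u+c)^D$ is a polynomial in $u$ of degree at most $D(3D+1)$. Varying $n$ determines its coefficients.
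\end{proof}

For a linear functional $\ell$ on polynomials in one variable, $\ell^{\otimes m}$ applies $\ell$ to each of $m$ variables. Let $x=(x_1,\dots,x_k)$, and fix
\[
N=3k,\qquad m=2kN,\qquad \omega(x^s)=\frac1{(s+2m-4k+3)!},\qquad\Phi(f)=\omega^{\otimes k}\big(\Delta(x)^4f(x)\big).
\]
Let $\xi(z)=-\sum_{a=1}^k\log(1-zx_a)$, viewed as a formal power series in $x$. Write $[\,\cdot\,]_D$ for the part of degree $D$ in $x$, and define
\[
H_\ell(x)=\ell^{\otimes m}\Big(\Delta(z)^4\prod_{i=1}^me^{2\xi(z_i)}\Big).
\]
The next proof uses the orthogonality (J3) twice, in the manner of Onatski \cite{Ona12}.

\begin{lemma}\label{lem:two}
For any rational functional $\ell$, given by its values on $z^s$ for $s\le D+2m^2$, the number $\Phi([H_\ell]_D)$ reduces to moments.
\end{lemma}
\begin{proof}
Suppose $g_\rho=\sum_sg_sz^s$ and $\ell(z^s)=g_{s+K}$ for some $K\ge0$. Put $L=K+2m-2$ and $\lambda^+=\lambda+L^m$. Then $\ell(f)$ is the constant term of $f(z)z^Kg_\rho(1/z)$. So (J1)--(J3) give
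\begin{equation}\label{eq:torus}
\ell^{\otimes m}(\Delta^4P_\lambda)=Q_{\lambda^+}(\rho)\langle P_{\lambda^+},P_{\lambda^+}\rangle_m=Q_{\lambda^+}(\rho)\langle P_\lambda,P_\lambda\rangle_m .
\end{equation}
This holds for any number of variables. Apply it first in $k$ variables to $\omega$, with $g_\rho=e^z$ and $L=2m-2k+1$. We obtain
\[
\Phi(P_\lambda)=\frac{C_kP_{\lambda^+}(1^k)}{(2k-1)_{\lambda^+}}=\gamma\,\frac{P_\lambda(1^k)}{(2m)_\lambda},\qquad\gamma=\frac{C_k}{(2k-1)_{L^k}}>0 .
\]
Now apply it in $m$ variables to the given $\ell$, with $g_\rho=1+\sum_s\ell(z^s)z^{s+1}$ and $L=2m-1$. By (J1), $\prod_ie^{2\xi(z_i)}=\sum_\lambda P_\lambda(z)Q_\lambda(x)$. Hence
\begin{equation}\label{eq:theta}
\Phi([H_\ell]_D)=\gamma C_m\sum_{|\lambda|=D}\frac{Q_{\lambda+L^m}(\rho)P_\lambda(1^k,0^{m-k})}{(L)_\lambda}.
\end{equation}

For a partition $\nu$ with at most $m$ rows, the order of vanishing of $(u)_\nu$ at $u=0$ is the number of rows $i$ with $\nu_i\ge2i-1$. This is $m$ if $\nu$ contains $L^m$, and is smaller otherwise. Also $(u)_{\lambda+L^m}=(u)_{L^m}(u+L)_\lambda$. So for $b=(1^k,t^{m-k})$,
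\[
\lim_{u\to0}\,(u)_{L^m}S_{D+mL}(u;b,\rho)=t^{L(m-k)}\sum_{|\lambda|=D}\frac{Q_{\lambda+L^m}(\rho)P_\lambda(b)}{(L)_\lambda}.
\]
The left side reduces to moments by Lemma~\ref{lem:S}. The sum on the right is a polynomial in $t$ of degree at most $D$, and its value at $t=0$ is the sum in \eqref{eq:theta}.
\end{proof}

\subsection{Producing an arbitrary determinant}
Let $\Pol_s$ be the space of polynomials of degree less than $s$. For a monic rational polynomial $q$ of degree $m$, and a rational $c\in\Pol_m$, let $\tau(q,c)$ be the determinant of the operator
\[
f\longmapsto f'+(c+\xi')f\bmod q
\]
on $\Pol_m$. It is a power series in $x$. Such determinants are forms of the Calogero--Moser tau functions studied by Wilson \cite{Wil98}, whose work suggested the next two lemmas. We prove what we need directly. Put
\[
G(q,c)=\tau(q,c)\prod_{q(w)=0}e^{2\xi(w)},
\]
with roots counted with multiplicity.

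\begin{lemma}\label{lem:dipole}
The number $\Phi([G(q,c)]_D)$ reduces to moments.
\end{lemma}
\begin{proof}
The expression $[G(q+s,c)]_D$ is a polynomial in the scalar $s$, of polynomially bounded degree. The roots of $q+s$ are distinct for all but at most $m-1$ values of $s$. So we may assume that $q$ has distinct roots $w_1,\dots,w_m$. Put $h_i=\sum_{j\ne i}(w_i-w_j)^{-1}=q''(w_i)/(2q'(w_i))$, and
\[
\ell(f)=\sum_i\big(f'(w_i)+2(c(w_i)-h_i)f(w_i)\big).
\]
The values $\ell(z^s)$ are traces in $\Q[z]/(q)$, so they are rational and computable in polynomial time.

For constants $e_i$ and a positive integer $\theta$, differentiating $e^{\theta\log\Delta}$ gives
\begin{equation}\label{eq:matching}
\Delta^{-\theta}\prod_i(\partial_i+e_i)\Delta^\theta\Big|_{z=w}=\sum_{\mathcal M}\ \prod_{\{i,j\}\in\mathcal M}\frac\theta{(w_i-w_j)^2}\prod_{i\text{ unmatched}}(e_i+\theta h_i).
\end{equation}
The sum is over the partial matchings of $\{1,\dots,m\}$, because derivatives of $\log\Delta$ in three distinct variables vanish. Let $d_i=c(w_i)+\xi'(w_i)$. Evaluating polynomials at the roots shows that $\tau(q,c)$ is \eqref{eq:matching} with $\theta=1$ and $e_i=d_i$.

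Now expand $\ell^{\otimes m}$ in $H_\ell$. A term that uses one root twice vanishes, since it takes at most two derivatives of a factor $(z_i-z_j)^4$. So $H_\ell$ is $m!\,\Delta(w)^4\prod_ie^{2\xi(w_i)}$ times \eqref{eq:matching} with $\theta=4$ and $e_i=2d_i-2h_i$. Compared with $\tau(q,c)$, each edge gains a factor $4$ and each unmatched vertex a factor $2$. Thus $H_\ell=m!\,2^m\Delta(w)^4G(q,c)$. Here $\Delta(w)^4$ is the squared discriminant of $q$, so Lemma~\ref{lem:two} applies.
\end{proof}

\begin{lemma}\label{lem:slater}
For any rational $g_1,\dots,g_k\in\Pol_N$, the number $\Phi\big(\det[g_a(x_b)]/\Delta(x)\big)$ reduces to moments.
\end{lemma}
\begin{proof}
We may assume that the $g_a$ are linearly independent. In this proof, $\doteq$ means equality up to a nonzero rational factor that does not depend on $x$ and is computable in polynomial time.

\emph{A dual determinant.} For $f\in\Pol_N$, let $f^*(z)=z^{N-1}f(1/z)$. Choose independent functionals $\ell_1,\dots,\ell_{2k}$ on $\Pol_N$ that vanish on all the $g_a^*$. Note that $e^{-\xi(z)}=\prod_a(1-zx_a)$ has degree $k$ in $z$, and put
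\[
\Psi(x)=\det\big[\ell_i(z^{j-1}e^{-\xi})\big]_{i,j\le2k}.
\]
Consider the map $f\mapsto(\ell_1(f),\dots,\ell_{2k}(f),f^*(x_1),\dots,f^*(x_k))$ on $\Pol_N$. The polynomials $z^{j-1}e^{-\xi}$ for $j\le2k$, followed by $z^{2k},\dots,z^{N-1}$, form a unitriangular basis. In this basis the determinant of the map is $\Psi(x)\Delta(x)$. Using instead a rational basis that contains the $g_a^*$, we find that $\Psi\doteq\det[g_a(x_b)]/\Delta(x)$.

\emph{Realizing it.} Take distinct rationals $w_1,\dots,w_{2k}$, and put $q=\prod_i(z-w_i)^N$ and $\tilde q=\prod_i(z-w_i)^{N+1}$. By Hermite interpolation, choose a polynomial $v$ such that, for all $i$,
\[
v(w_i)=1\qquad\text{and}\qquad\Res_{w_i}(vf/\tilde q)=\ell_i(f)\quad(f\in\Pol_N).
\]
This is possible because the conditions for $f=(z-w_i)^s$, $s<N$, form a triangular system for the derivatives of $v$ at $w_i$ of orders $1,\dots,N$. Let $c=-v'/v\bmod q$ and $E=ve^{-\xi}$. The operator that defines $\tau(q,c)$ is then $f\mapsto E\cdot(f/E)'\bmod q$. Extend it to $\Pol_{m+2k}$ as
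\[
\mathcal Tf=\Big(E\cdot(f/E)'\bmod q,\ \ \Big(\sum_i\Res_{w_i}\frac{z^{j-1}f}{\tilde q}\Big)_{j\le2k}\Big).
\]
Computing the residue at infinity shows that the second component vanishes on $\Pol_m$, and has determinant $\pm1$ on $z^m,\dots,z^{m+2k-1}$. So $\det\mathcal T=\pm\tau(q,c)$.

On the other hand, the Chinese remainder theorem identifies $\Pol_{m+2k}$ with the jets of order $N$ at the points $w_i$. At $w_i$, use the unitriangular basis $(z-w_i)^sE/E(w_i)$ for $0\le s\le N$. The first component of $\mathcal T$ sends this jet to $s(z-w_i)^{s-1}E/E(w_i)$. So it vanishes on the jets with $s=0$, and has determinant $(N!)^{2k}$ on the others. The second component sends the jet with $s=0$ at $w_i$ to $\big(e^{\xi(w_i)}\ell_i(z^{j-1}e^{-\xi})\big)_j$. Hence $\tau(q,c)\doteq\Psi\prod_ie^{\xi(w_i)}$, and
\[
G(q,c)\doteq\Psi(x)\prod_{i=1}^{2k}e^{(2N+1)\xi(w_i)}.
\]
Take $w_i=i\delta$. The part of the right side of degree $D$ is a polynomial in $\delta$ of degree at most $D$, with constant term $[\Psi]_D$. By Lemma~\ref{lem:dipole} and interpolation, $\Phi([\Psi]_D)$ reduces to moments. Now sum over $D\le2k^2$.
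\end{proof}

\subsection{Completing the reduction}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\phi_a(f)=\omega(g_af)$. Since $\Delta^3$ is antisymmetric, the number in Lemma~\ref{lem:slater} equals
\[
k!\,(\phi_1\otimes\dots\otimes\phi_k)(\Delta^3).
\]
The Hankel matrix $[\omega(x^{i+j})]_{0\le i,j<N}$ is nonsingular. Indeed, after dividing each row by its last entry, column $j$ is a monic polynomial in $i$ of degree $N-1-j$. So we can choose the $g_a$ to make the $\phi_a$ any rational functionals on $\Pol_N$. Only these values matter, since $\Delta^3$ has degree $3k-3<N$ in each variable.

Given an instance of \eqref{eq:wedge}, let $k=2h$. For vectors $u_{c,s}\in\Q^k$ and a parameter $\epsilon$, take
\[
\phi_a(f)=\sum_{c=1}^h\sum_{s=0}^3(u_{c,s})_a\,f(c+\epsilon s).
\]
By antisymmetry, $(\phi_1\otimes\dots\otimes\phi_k)(\Delta^3)=\sum_S\det(u_S)\,\Delta\big((c+\epsilon s)_{(c,s)\in S}\big)^3$, where $S$ ranges over the sets of $k$ pairs $(c,s)$ in lexicographic order. This is a polynomial in $\epsilon$ of degree $O(k^2)$, so each of its coefficients reduces to moments.

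If $S$ has $n_c$ pairs with first entry $c$, its term vanishes to order at least $3\sum_c\binom{n_c}2$ at $\epsilon=0$. Since $\sum_cn_c=2h$, this number is at least $3h$, with equality only when every $n_c$ is $2$. So the coefficient of $\epsilon^{3h}$ is
\[
\prod_{c<c'}(c-c')^{12}\cdot\bigwedge_{c=1}^h\Big(\sum_{s<s'}(s-s')^3\,u_{c,s}\wedge u_{c,s'}\Big).
\]
The skew-symmetric matrix $[(s-s')^3]_{0\le s,s'\le3}$ has Pfaffian $1-64+27\ne0$. So a fixed rational change of basis gives vectors $u_{c,s}$ for which the $c$th factor is $v_{c,1}\wedge v_{c,2}+v_{c,3}\wedge v_{c,4}$.

Thus \eqref{eq:wedge} reduces to moments. By Lemma~\ref{lem:moments}, an oracle for the maximum entropy problem computes it to within $1/3$ in polynomial time. It is an integer, so Theorem~\ref{thm:ivanov} completes the proof.
\end{proof}

\end{document}
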